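\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ol}{\overline}
\newcommand{\tf}{[3\updownarrow4]}
\newcommand{\Proof}{\par\noindent{\sl Proof.}\ }
\newcommand{\ProofOf}[1]{\par\noindent{\sl Proof of #1.}\ }
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\qedclaim}{\hfill$\triangle$\par\smallskip}
\newcommand{\Head}[1]{\par\medbreak\noindent{\bf #1}\ }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf Empty Boxes and Graph Dimension: Exact Bounds}
\vskip20pt

\begingroup\small
\noindent{\bf Abstract}
The box graph of a point set in $\RR^d$ joins two points if the axis-aligned
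box they span contains no further point. The maximum number of edges on $n$
points has been known exactly in the plane and up to $o(n^2)$ in higher
dimensions. Let $t_r(n)$ be the number of edges of the $r$-partite Tur\'an
graph and let $r=2^{2^{d-1}-1}$. We show that the maximum equals $t_r(n)+n-r$
\begin{itemize}
\item for $d=3$ and every $n\ge 8$,
\item for every $d$ and every $n\ge(24dr^3)^{d+2}$. In this range the
extremal graph is unique.
\end{itemize}
We also solve two problems of Felsner. The maximum number of edges of a graph
of dimension at most $4$ is $\lfloor\frac38n^2\rfloor+2n-12$ for all $n\ge8$.
For dimension at most $\tf$ it is $\lfloor\frac14n^2\rfloor+2n-6$ for all
$n\ge4$. The first formula determines the largest Betti numbers of monomial
ideals with $n$ generators in four variables.
\par\endgroup

\section{Introduction}

Among $n$ points in general position in the plane at most
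$\lfloor\frac14n^2\rfloor+n-2$ pairs span an empty axis-aligned rectangle, and
two monotone chains of points attain this number. The result is due to Alon,
F\"uredi and Katchalski~\cite{afk}. Felsner~\cite{f} found it again and related
it to the dimension of graphs and to Scarf complexes. For boxes in three or
more dimensions, and for the graphs of dimension $\tf$ and $4$ studied
in~\cite{f}, the known upper bounds are sharp only in the leading term.

Here we obtain exact answers. One family of graphs, the joins of paths, is
behind the extremal examples for all these questions. The results and the
earlier work on each of them are presented in three sections:
\begin{itemize}
\item[2.] Empty Boxes
\item[3.] Graphs with a Realizer of Size Four
\item[4.] Scarf Complexes and Betti Numbers
\end{itemize}
Two appendices contain the upper bound proofs for Theorems~\ref{thm:three}
and~\ref{thm:all}.

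\section{Empty Boxes}

A finite set $X\subset\RR^d$ is \emph{generic} if distinct points of $X$ differ
in every coordinate. Its \emph{box graph} $G(X)$ has an edge $pq$ whenever the
smallest closed axis-aligned box containing $p$ and $q$ contains no other point
of $X$. Let $b_d(n)$ be the maximum number of edges of $G(X)$ for $|X|=n$. A
small perturbation destroys no edge, so we only consider generic sets. Note
that for $Y\subseteq X$ the subgraph of $G(X)$ induced by $Y$ is a spanning
subgraph of $G(Y)$.

For a sign vector $\sigma\in\{+1,-1\}^d$ write $p<_\sigma q$ if
$\sgn(q-p)=\sigma$. This relation is a partial order. A third point $w$ lies in
the box of $p$ and $q$ iff $p<_\sigma w<_\sigma q$ for some $\sigma$. We then
call $p,w,q$ a \emph{monotone triple} and say that $w$ \emph{obstructs} $pq$.

For $n\ge r$ let $J_r(n)$ be the graph obtained from the $r$-partite Tur\'an
graph on $n$ vertices by adding a spanning path in each part. Its number of
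edges is
$$g_r(n)=t_r(n)+n-r.$$
For $n>r$ we have
\begin{equation}\label{eq:step}
g_r(n)-g_r(n-1)=n-\lceil n/r\rceil+1.
\end{equation}

In this notation the planar result reads $b_2(n)=g_2(n)$. For fixed $d$, Alon,
F\"uredi and Katchalski~\cite{afk} proved
$b_d(n)=(1-\frac1r)\frac{n^2}{2}+o(n^2)$ with $r=2^{2^{d-1}-1}$. The case $d=3$,
where this is $\frac7{16}n^2+o(n^2)$, also appears in~\cite{f}.

\begin{theorem}\label{thm:three}
For every $n\ge8$
$$b_3(n)=t_8(n)+n-8.$$
\end{theorem}

\noindent
Explicitly, this is $\lfloor\frac7{16}n^2\rfloor+n-8$, except that it is
smaller by one if $n\equiv4\pmod 8$.

\begin{theorem}\label{thm:all}
Let $d\ge2$, $r=2^{2^{d-1}-1}$ and $n\ge(24dr^3)^{d+2}$. Then
$$b_d(n)=t_r(n)+n-r,$$
and every box graph of $n$ points in $\RR^d$ with this many edges is isomorphic
to $J_r(n)$.
\end{theorem}

\noindent
The upper bounds are proved in Sections~\ref{sec:three} and~\ref{sec:all}. We
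continue with the lower bound and two tools.

\subsection{The construction}

The lower bound in both theorems is the case $m=2^{d-1}$ of the next
proposition. It is the lexicographic construction familiar from problems of
Erd\H{o}s-Szekeres type.

\begin{proposition}\label{prop:lex}
Let $m\ge2$ and let $\sigma_1,\dots,\sigma_m\in\{+1,-1\}^d$ be such that no two
are equal or opposite. Let $r=2^{m-1}$ and $n\ge r$. There is a generic set $X$
with $G(X)\cong J_r(n)$ in which every difference of two points has one of the
sign vectors $\pm\sigma_i$.
\end{proposition}

\Proof
Index the parts of $J_r(n)$ by the vectors $(a_1,\dots,a_{m-1})\in\{0,1\}^{m-1}$
and number the vertices within each part by $a_m=0,1,2,\dots$. Place the vertex
$(a_1,\dots,a_m)$ at $\sum_i a_i\,n^{m-i}\sigma_i$. If $i$ is the first index
at which two vertices differ, then the one with the smaller value of $a_i$
precedes the other in $<_{\sigma_i}$. A monotone triple therefore consists of
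vertices which agree before some index $i$ and have three different values
at~$i$. This forces $i=m$. So the obstructed pairs are exactly the
non-consecutive pairs within a part.
\qed

\subsection{Frames}

\begin{lemma}\label{lem:peel}
Let $G$ be a graph with $n\ge r$ vertices. Suppose that every induced subgraph
$G'$ has a set of at most $r$ vertices with at most $r$ common neighbors in
$G'$. Then $G$ has at most $g_r(n)$ edges.
\end{lemma}

\Proof
For $n\le2r$ the graph $J_r(n)$ is complete. Let $n>2r$ and let $F$ be such a
set for $G$. At least $n-2r$ vertices outside $F$ have a non-neighbor in $F$.
Hence some vertex of $F$ is non-adjacent to at least $\lceil n/r\rceil-2$ other
vertices and has degree at most $n-\lceil n/r\rceil+1$. Delete it and use
induction and~(\ref{eq:step}).
\qed

We look for such sets greedily. Let $\pi_1,\dots,\pi_s$ be linear orders of the
vertices of a graph. Let $v_1$ be the largest vertex in $\pi_1$. For $i>1$ let
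$v_i$ be the largest in $\pi_i$ among the common neighbors of
$v_1,\dots,v_{i-1}$. If the process gets stuck, then we have found fewer than
$s$ vertices without a common neighbor. Otherwise we call $\{v_1,\dots,v_s\}$ a
\emph{frame}. Only two properties of a frame will be used:
\begin{itemize}
\item It is a clique.
\item Each of its common neighbors is below $v_i$ in $\pi_i$, for every $i$.
\end{itemize}
With two vertices this idea goes back to the planar bound of~\cite{afk}; see
also the adaptation of that proof in~\cite{dlls}.

\subsection{Cliques}

Let $r=2^{2^{d-1}-1}$. By de Bruijn's extension of the Erd\H{o}s-Szekeres
Theorem (see~\cite{k}), a generic set in $\RR^d$ without a monotone triple has
at most $2r$ points. We need the weighted form that comes from the usual
labeling proof.

A \emph{direction} is a pair $\pm\sigma$ of opposite sign vectors. It is
\emph{free} at a point $u$ of a set $K$ if no $v\in K\setminus\{u\}$ has
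$\sgn(u-v)=\pm\sigma$. Let $\varphi_K(u)$ be the number of free directions
at~$u$.

\begin{lemma}\label{lem:pack}
If a generic set $K\subset\RR^d$ has no monotone triple, then
$\sum_{u\in K}2^{\varphi_K(u)}\le2r$.
\end{lemma}

\Proof
There are $2^{d-1}$ directions, so there are $2r$ ways to select one vector
from each. The set $\{\sgn(u-v):v\in K\setminus\{u\}\}$ has no two opposite
vectors. It is thus contained in exactly $2^{\varphi_K(u)}$ selections. No
selection is counted for two points $u$ and $v$, since it would contain both
$\sgn(u-v)$ and $\sgn(v-u)$.
\qed

Removing one end of each non-edge of a box graph leaves a clique. By the lemma
there are therefore at least $n-2r$ non-edges. This gives $b_d(n)=g_r(n)$ for
$r\le n\le3r$. For $d\ge4$ we have not been able to close the gap between this
range and the range of Theorem~\ref{thm:all}.

\begin{problem}
Does $b_d(n)=g_r(n)$ also hold when $d\ge4$ and $3r<n<(24dr^3)^{d+2}$?
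\end{problem}

\section{Graphs with a Realizer of Size Four}\label{sec:dim}

Let $\pi_1,\dots,\pi_t$ be linear orders of the vertices of a graph $G$. For
distinct vertices put $S(w,u)=\{i: w>u\text{ in }\pi_i\}$. The orders form a
\emph{realizer} of $G$ if
\begin{itemize}
\item[$(*)$] $S(w,u)\cap S(w,v)\ne\emptyset$ for every edge $uv$ and every
vertex $w\ne u,v$.
\end{itemize}
The \emph{dimension} of $G$ is the least size of a realizer. The dimension is
\emph{at most} $\tf$ if there is a realizer $\pi_1,\dots,\pi_4$ in which
$\pi_4$ is the reverse of $\pi_3$. Schnyder~\cite{s} showed that dimension at
most $3$ characterizes planar graphs, so these have at most $3n-6$ edges. For
the next two classes the following is known.

\begin{itemize}
\item For dimension at most $\tf$, Felsner and Trotter~\cite{ft} bounded the
number of edges by $\frac14n^2+o(n^2)$. Felsner~\cite{f} improved this to
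$\frac14n^2+5n$. His Problem~1 asks whether $\frac14n^2+2n-6$, the size of a
known construction, is an upper bound.
\item For dimension at most $4$, Agnarsson, Felsner and Trotter~\cite{aft}
showed that the maximum is $\frac38n^2+o(n^2)$. Agnarsson~\cite{a} gave
examples with more than $\frac38n^2+2n-13$ edges. Problem~2 of~\cite{f} asks
for an upper bound of the form $\frac38n^2+Cn$.
\end{itemize}
Both constructions turn out to be optimal.

\begin{theorem}\label{thm:four}
For every $n\ge8$ the maximum number of edges of a graph with $n$ vertices and
dimension at most $4$ is $\lfloor\frac38n^2\rfloor+2n-12$.
\end{theorem}

\begin{theorem}\label{thm:arrow}
For every $n\ge4$ the maximum number of edges of a graph with $n$ vertices and
dimension at most $\tf$ is $\lfloor\frac14n^2\rfloor+2n-6$.
\end{theorem}

We prove the two theorems together. Let $I=\{1,2,3,4\}$ for the first and
$I=\{3,4\}$ for the second. In this section $r=|I|$. Since
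$t_4(n)=\lfloor\frac38n^2\rfloor$ and $t_2(n)=\lfloor\frac14n^2\rfloor$, the
claimed maximum is in both cases
\begin{equation}\label{eq:dim}
\binom r2+r(n-r)+g_r(n-r).
\end{equation}

Fix a graph $G$ and a realizer $\pi_1,\dots,\pi_4$ of the appropriate kind.
Call a pair $u,v$ \emph{balanced} if $|S(u,v)|=2$. If $r=2$, then every set
$S(u,v)$ contains exactly one of $3$ and $4$. So in both cases the vertices of
an unbalanced pair can be named such that $S(u,v)\subseteq\{i\}$ for some
$i\in I$.

We count balanced and unbalanced edges separately. The next proof labels
vertices by intersecting families, as Ho\c{s}ten and Morris~\cite{hm} do for
complete graphs.

\begin{proposition}\label{prop:bal}
Any $k\ge r$ vertices of $G$ span at most $g_r(k)$ balanced edges.
\end{proposition}

\Proof
We verify the hypothesis of Lemma~\ref{lem:peel} for the graph of balanced
edges. In an induced subgraph of it, run the greedy process with the orders
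$\pi_i$, $i\in I$. We may assume that it yields a frame $\{v_i:i\in I\}$. Let
$w$ be a common neighbor of the frame in this subgraph. The sets $S(w,v_i)$
have two elements and $i\notin S(w,v_i)$. They intersect pairwise by $(*)$,
because the frame is a clique.

Let $r=4$. The four sets have no common element. Hence, up to repetition, they
are the three 2-subsets of a 3-set $D(w)\subset\{1,2,3,4\}$. Suppose that
$D(w)=D(w')$ for two common neighbors. The sets $S(w,w')$ and $S(w',w)$ are
complementary, so one of them, say the first, contains at most one element of
$D(w)$. It is then disjoint from some $S(w,v_i)$. This violates $(*)$ for the
edge $w'v_i$. So there are at most four common neighbors.

Let $r=2$. Then $S(w,v_3)=\{a,4\}$ and $S(w,v_4)=\{a,3\}$ for some
$a=a(w)\in\{1,2\}$. Suppose that $a(w)=a(w')=a$ with $w<w'$ in $\pi_a$. The set
$S(w,w')$ misses $a$ and one of $3,4$. This violates $(*)$ for $w'v_3$ or
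$w'v_4$. So there are at most two common neighbors.
\qed

\ProofOf{Theorems~\ref{thm:four} and~\ref{thm:arrow}}
For each $i\in I$ in turn, remove the vertex $s_i$ which is largest in $\pi_i$
among the remaining ones. Let $V'$ be the set of the other $n-r$ vertices. For
$v\in V'$ and $i\in I$, call a neighbor $u$ of $v$ an \emph{$i$-neighbor} if
$u=s_i$, or if $u\in V'$ and $S(u,v)\subseteq\{i\}$.

As in Schnyder's work on three orders, $v$ has at most one $i$-neighbor.
Indeed, suppose $u$ and $u'$ are two of them, with $u<u'$ in $\pi_i$. Then
$u\ne s_i$, so $S(u,v)\subseteq\{i\}$, while $i\notin S(u,u')$. This violates
$(*)$ for the edge $vu'$.

There are at most $\binom r2$ edges among the $s_i$. Any other edge joins a
vertex of $V'$ to one of its $i$-neighbors or is a balanced edge within $V'$.
With Proposition~\ref{prop:bal} we obtain the upper bound~(\ref{eq:dim}).

For completeness we give matching examples. Apply Proposition~\ref{prop:lex} in
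$\RR^4$ with the vectors $(+,-,+,-)$ and $(+,-,-,+)$, and for $r=4$ also
$(+,+,-,-)$. We get $n-r$ points with box graph $J_r(n-r)$. Let
$\pi_1,\dots,\pi_4$ be the coordinate orders. All pairs are balanced. Therefore
$S(w,u)$ and $S(w,v)$ are disjoint only if they are complementary, that is, only
if $w$ lies in the box of $u$ and $v$. So the orders realize $J_r(n-r)$.

For each $i\in I$ add a vertex $s_i$ adjacent to all others. Put it on top of
$\pi_i$ and below the old vertices in the other three orders. Condition $(*)$
is trivial for $w=s_i$. For an old vertex $w$ and a new edge it holds because
$|S(w,s_i)|=3$ and all sets $S(w,u)$ have at least two elements. If $r=2$, then
$\pi_4$ is the reverse of $\pi_3$. The number of edges is~(\ref{eq:dim}).
\qed

\section{Scarf Complexes and Betti Numbers}

Let $V\subset\RR^4$ be a finite antichain in the dominance order. It is
\emph{suspended} if it has one point on each positive coordinate axis and all
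its other points have positive coordinates. A suspended set is called generic
if no two points share a positive coordinate. The faces of the \emph{Scarf
complex} $\Delta_V$ are the subsets of $V$ whose coordinatewise maximum differs
from that of every other subset. Scarf's Theorem says that for generic
suspended $V$ this complex is the boundary complex of a simplicial 4-polytope
with one facet removed (see~\cite{bps,f}).

Bayer, Peeva and Sturmfels ask for the largest possible $i$th Betti number
$\beta_i(t,n)$ of a monomial ideal with $n$ minimal generators in $t$
variables. By \cite[Corollary~6.2]{bps}, $\beta_i(4,n)$ is the maximum number
$f_i$ of $i$-faces of $\Delta_V$ over all generic suspended sets
$V\subset\RR^4$ of size~$n$.

\begin{corollary}
For every $n\ge8$
\begin{align*}
\beta_1(4,n)&=\lfloor\tfrac38n^2\rfloor+2n-12,\\
\beta_2(4,n)&=2\lfloor\tfrac38n^2\rfloor+2n-24,\\
\beta_3(4,n)&=\lfloor\tfrac38n^2\rfloor+n-13.
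\end{align*}
\end{corollary}

\Proof
If $uv$ is an edge of $\Delta_V$, then every other point of $V$ exceeds both
$u$ and $v$ in some coordinate. So the coordinate orders, with ties broken
arbitrarily, realize the graph of $\Delta_V$, and Theorem~\ref{thm:four} bounds
$f_1$. Conversely, take the extremal realizer of Section~\ref{sec:dim}, use the
positions in the orders as coordinates, and project each $s_i$ to the $i$th
axis. This gives a generic suspended set whose Scarf complex contains all edges
of the extremal graph.

By Scarf's Theorem, Euler's relation reads $n-f_1+f_2-(f_3+1)=0$. Counting
incidences of triangles and facets gives $f_2=2(f_3+1)$. Hence $f_2=2(f_1-n)$
and $f_3=f_1-n-1$.
\qed

The formulas agree with Agnarsson's values $66$, $108$, $53$ for $n=12$ and
$\beta_1(4,13)=77$, which are reported in~\cite{bps}.

\begin{thebibliography}{99}\small
\bibitem{ah} M.~Adamaszek and J.~Hladk\'y, {\em Upper bound theorem for
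odd-dimensional flag triangulations of manifolds}, Mathematika, 62 (2016),
pp.~909--928.
\bibitem{a} G.~Agnarsson, {\em Extremal graphs of order dimension 4}, Math.
Scand., 90 (2002), pp.~5--12.
\bibitem{aft} G.~Agnarsson, S.~Felsner and W.~T. Trotter, {\em The maximum
number of edges in a graph of bounded dimension, with applications to ring
theory}, Discrete Math., 201 (1999), pp.~5--19.
\bibitem{afk} N.~Alon, Z.~F\"uredi and M.~Katchalski, {\em Separating pairs of
points by standard boxes}, European J. Combin., 6 (1985), pp.~205--210.
\bibitem{bps} D.~Bayer, I.~Peeva and B.~Sturmfels, {\em Monomial resolutions},
Math. Res. Lett., 5 (1998), pp.~31--46. Numbering as in arXiv:alg-geom/9610012.
\bibitem{dlls} J.~L. DeYoung, J.~D. Laison, J.~Li and L.~Southern, {\em Corner
rectangle visibility graphs}, arXiv:2607.14433, 2026.
\bibitem{f} S.~Felsner, {\em Empty rectangles and graph dimension}, arXiv
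preprint, 2006.
\bibitem{ft} S.~Felsner and W.~T. Trotter, {\em Posets and planar graphs}, J.
Graph Theory, 49 (2005), pp.~273--284.
\bibitem{hm} S.~Ho\c{s}ten and W.~D. Morris, {\em The order dimension of the
complete graph}, Discrete Math., 201 (1999), pp.~133--139.
\bibitem{k} J.~B. Kruskal, {\em Monotonic subsequences}, Proc. Amer. Math.
Soc., 4 (1953), pp.~264--274.
\bibitem{s} W.~Schnyder, {\em Planar graphs and poset dimension}, Order, 5
(1989), pp.~323--343.
\bibitem{sim} M.~Simonovits, {\em A method for solving extremal problems in
graph theory, stability problems}, in Theory of Graphs (Tihany, 1966), Academic
Press, 1968, pp.~279--319.
\end{thebibliography}

\section{Appendix: Proof of Theorem~\ref{thm:three}}\label{sec:three}

By Lemma~\ref{lem:peel} the theorem follows from this proposition.

\begin{proposition}\label{prop:eight}
Every generic set $X\subset\RR^3$ has a subset of at most eight points with at
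most eight common neighbors in $G(X)$.
\end{proposition}

Write $p\prec_i q$ if $p$ has a smaller $i$th coordinate than $q$. Run the
greedy process with the three orders $\prec_i$ and their reverses. We may
assume that it yields a frame $F=\{\ell_1,\ell_2,\ell_3,h_1,h_2,h_3\}$. Let $W$
be the set of its common neighbors. The names are chosen such that
$\ell_i\prec_i w\prec_i h_i$ for all $w\in W$. We will split $W$ into two parts
and take one more point from each.

For $w\in W$ let $A(w)=\{\sgn(w-v):v\in F\}$. These sets have three properties.
\begin{itemize}
\item[(A1)] If $w,w'\in W$ are distinct, then $\sgn(w'-w)\notin A(w)$.
Otherwise $w$ obstructs an edge from $F$ to $w'$.
\item[(A2)] $A(w)$ contains no two opposite vectors. Otherwise $w$ obstructs an
edge within $F$.
\item[(A3)] In each coordinate both signs occur among the vectors of $A(w)$.
\end{itemize}
The eight sign vectors split into $T=\{\sigma_0,\sigma_1,\sigma_2,\sigma_3\}$
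and $-T$, where
$$\sigma_0=(+,+,+),\quad\sigma_1=(+,-,-),\quad\sigma_2=(-,+,-),\quad
\sigma_3=(-,-,+).$$
Let $W^+$ consist of the $w\in W$ with $|A(w)\cap T|\ge3$, and $W^-$ of those
with $|A(w)\cap(-T)|\ge3$.

\Head{Claim 1.} $W$ is the disjoint union of $W^+$ and $W^-$.

\Proof
The sets are disjoint by (A2). If $w$ is in neither, then by (A2) we can write
$T=\{\alpha,\beta,\gamma,\delta\}$ with
$A(w)\subseteq\{\alpha,\beta,-\gamma,-\delta\}$. These four vectors agree in
one coordinate, contradicting (A3).
\qedclaim

For $i=0,1,2,3$ let
$$C_i=\{w\in W: A(w)\cap T=T\setminus\{\sigma_i\}\}.$$
Define $C_i^-$ in the same way with $-T$ and $-\sigma_i$. Let $c^+$ and $c^-$
be the numbers of nonempty sets among the $C_i$ and among the $C_i^-$.

\begin{lemma}\label{lem:z}
If $W^+\ne\emptyset$, then one of the following holds.
\begin{itemize}
\item[\rm(a)] Some $z\in W^+$ has at most $c^+$ neighbors in $W^+$.
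\item[\rm(b)] Some $z\in W^+$ has at most $c^++1$ neighbors in $W^+$, and
$c^-\le3$.
\end{itemize}
\end{lemma}

The lemma implies Proposition~\ref{prop:eight}. By reflection in the origin it
also holds with $+$ and $-$ exchanged. Add to $F$ the point it provides in each
nonempty set $W^\pm$. Suppose that alternative (b) is used $j$ times. Then
$c^++c^-\le8-j$, and the enlarged set has at most $c^++c^-+j\le8$ common
neighbors.
\medskip

\ProofOf{Lemma~\ref{lem:z}}
Define a tournament on $W^+$ by $w\to w'$ iff $\sgn(w'-w)\in T$. By (A1),
$$w\in C_i\ \text{ and }\ w\to w'\quad\text{imply}\quad w<_{\sigma_i}w'.$$
In particular $C_i$ is a chain in $<_{\sigma_i}$. If two points of $C_i$ send
arcs to $z$, then the upper one obstructs the edge from the lower one to $z$.
Thus:
\begin{itemize}
\item[$(\star)$] Among the points of $C_i$ which send an arc to $z$, at most
one is a neighbor of $z$.
\end{itemize}

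A point $z$ with $A(z)\supseteq T$ has no outgoing arc. If there is such a
point, then it is unique and $(\star)$ gives~(a). So assume that
$W^+=C_0\cup C_1\cup C_2\cup C_3$.

Call $C_i$ \emph{long} if $|C_i|\ge2$. For a long chain let $b_i$ be its lowest
and $u_i$ its uppermost point, and let $C_i'=C_i\setminus\{b_i\}$. For
$w\in C_i'$ we have $\sgn(b_i-w)=-\sigma_i$. Hence (A1) and (A2) give
\begin{equation}\label{eq:A}
A(w)=T\setminus\{\sigma_i\}\qquad\text{for all }w\in C_i'.
\end{equation}

If no chain is long, then (a) is trivial. Suppose that the uppermost point $z$
of a long chain receives arcs from the uppermost points of all other long
chains. By transitivity of the orders $<_{\sigma_i}$ it receives arcs from all
other points of long chains. Then $z$ has at most one neighbor in each chain
and (a) holds.

In the remaining case the tournament on the points $u_i$ has no sink, so it
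contains a directed triangle. Every permutation of $T$ can be obtained by
permuting the coordinates and reversing an even number of axes. After renaming
the points of the frame we may therefore assume that $C_1,C_2,C_3$ are long and
$$u_1\to u_2\to u_3\to u_1.$$
This assumption is invariant under a simultaneous cyclic shift of the
coordinates and the indices $1,2,3$. From now on these three indices are read
cyclically.

\Head{Claim 2.} The coordinate orders satisfy
\begin{align*}
&C_1'\prec_1 h_2\prec_1 C_3'\prec_1 h_3\prec_1 C_2',\\
&C_2'\prec_2 h_3\prec_2 C_1'\prec_2 h_1\prec_2 C_3',\\
&C_3'\prec_3 h_1\prec_3 C_2'\prec_3 h_2\prec_3 C_1'.
\end{align*}

\Proof
Let $i,j\in\{1,2,3\}$ and $w\in C_i'$. The vector $\sgn(w-h_j)$ is negative in
coordinate $j$. By~(\ref{eq:A}) it lies in
$T\setminus\{\sigma_0,\sigma_i,\sigma_j\}$, which determines it when $i\ne j$.
In particular $h_1<_{\sigma_3}u_2$. Now let $w\in C_1'$. Since
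$w<_{\sigma_1}u_2$ we get $h_1\prec_3u_2\prec_3w$, and this determines
$\sgn(w-h_1)$ too. Altogether
$$\sgn(w-h_1)=\sgn(w-h_2)=\sigma_3,\qquad\sgn(w-h_3)=\sigma_2
\qquad\text{for }w\in C_1'.$$
These relations and their cyclic shifts contain all the stated inequalities.
\qedclaim

Claim~2 shows that $C_i'<_{\sigma_i}C_{i+1}'$ for $i=1,2,3$. So every point of
$C_i$ sends an arc to every point of $C_{i+1}'$.

\Head{Claim 3.} $|C_0|\le1$.

\Proof
Suppose that $w\in C_0'$. The only vectors of $T$ with positive first entry are
$\sigma_0$ and $\sigma_1$. So~(\ref{eq:A}) gives $\ell_1<_{\sigma_1}w$ and
$\ell_1<_{\sigma_0}u_1$. Since $\ell_1\prec_2u_1\prec_2u_3$, it also gives
$\ell_1<_{\sigma_0}u_3$. With Claim~2 we find
$$w\prec_2\ell_1\prec_2u_1\prec_2h_1\qquad\text{and}\qquad
w\prec_3\ell_1\prec_3u_3\prec_3h_1.$$
Hence $\sgn(w-h_1)=(-,-,-)\notin T$, contradicting~(\ref{eq:A}).
\qedclaim

\Head{Case 1.} $u_i\to b_{i+1}$ for $i=1,2,3$.

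Take $z=b_1$. It has one neighbor in $C_1$. It has none in $C_2$, since $u_1$
obstructs all these edges. All of $C_3$ sends arcs to $z$, so by $(\star)$
there is at most one neighbor in $C_3$. With Claim~3 we obtain~(a).

\Head{Case 2.} $b_{i+1}\to u_i$ for some $i\in\{1,2,3\}$. By symmetry let
$b_1\to u_3$.

We first show that $C_0^-$ is empty. Suppose that $w\in C_0^-$. By (A2) we have
$A(w)\subseteq\{-\sigma_1,-\sigma_2,-\sigma_3,\sigma_0\}$. This forces
$\sgn(w-h_j)=-\sigma_j$, so $h_j\prec_iw$ whenever $i\ne j$. By Claim~2,
$u_2\prec_2w$ and $u_2\prec_3w$. Since $\sigma_0\in A(u_2)$, property (A1)
implies $w\prec_1u_2$. The cyclic shifts of this argument give $w\prec_2u_3$
and $w\prec_3u_1$. Now use $b_1<_{\sigma_1}u_1$ and $b_1<_{\sigma_1}u_3$:
$$b_1\prec_1u_1\prec_1h_2\prec_1w,\qquad w\prec_2u_3\prec_2b_1,\qquad
w\prec_3u_1\prec_3b_1.$$
Thus $\sgn(b_1-w)=-\sigma_1\in A(w)$, contradicting (A1). Hence $c^-\le3$.

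Let $C_i$ be a largest one of $C_1,C_2,C_3$ and let $z$ be its second lowest
point. By $(\star)$ and Claim~3 it has at most one neighbor in each of
$C_{i-1}$ and $C_0$. If $|C_i|\ge3$, then $z$ has two neighbors in $C_i$ and at
most one in $C_{i+1}$, because $u_i$ obstructs the edges to $C_{i+1}'$. If
$|C_i|=2$, then $z$ has one neighbor in $C_i$ and at most two in $C_{i+1}$.
Either way $z$ has at most $c^++1$ neighbors in $W^+$, and (b) holds.
\qed

\section{Appendix: Proof of Theorem~\ref{thm:all}}\label{sec:all}

The plan is that of the stability method~\cite{sim}. We describe the box graphs
of large minimum degree and then reduce to this case. Adamaszek and
Hladk\'y~\cite{ah} prove a result of the same shape for flag manifolds, where
joins of cycles are extremal. The geometry of boxes enters through Facts~1--3
below. Put
$$q=24dr^3,\qquad\varepsilon=\frac1{12r^3},\qquad n_1=24r^4q^d.$$

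\begin{proposition}\label{prop:structure}
Let $X\subset\RR^d$ be a generic set of $n\ge n_1$ points such that $G(X)$ has
minimum degree at least $(1-\frac1r-\varepsilon)n$. Then $X$ has a partition
into $r$ nonempty sets, each of which induces a disjoint union of paths.
Consequently $G(X)$ has at most $g_r(n)$ edges, with equality only if
$G(X)\cong J_r(n)$.
\end{proposition}

\Proof
Cut each of the $d$ coordinate orders of $X$ into $q$ intervals of at most
$2n/q$ points. Call these intervals \emph{slabs}. A \emph{cell} is an
intersection of $d$ slabs, one for each coordinate. A point shares a slab with
at most $2dn/q=\varepsilon n$ points.

A point $u$ is \emph{inner} if its cell contains a monotone triple
$u^-<_{\sigma_u}u<_{\sigma_u}u^+$. Fix one such triple for each inner point.
The points of a cell which are not inner contain no monotone triple. By
Lemma~\ref{lem:pack}, at most $2rq^d\le\varepsilon n$ points of $X$ are not
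inner.

For $v\in X$ let $N(v)$ be the set of inner points which are adjacent to $v$
and share no slab with $v$. Let $\ol N(v)=X\setminus N(v)$. With
$\eta=3\varepsilon n$ we have
\begin{equation}\label{eq:N}
|\ol N(v)|\le n/r+\eta\qquad\text{and}\qquad n/r=4r^2\eta.
\end{equation}
For inner points the relation $u\in N(v)$ is symmetric. A \emph{good clique} is
a set of inner points any two of which are in this relation.

\Head{Fact 1.} If $u\in N(v)$, then $\sgn(v-u)\ne\pm\sigma_u$.

\Proof
Since $v$ shares no slab with $u$, the differences $v-u^-$, $v-u$ and $v-u^+$
have the same sign vector. If this is $\sigma_u$, then $u^+$ obstructs $uv$. If
it is $-\sigma_u$, then $u^-$ does.
\qedclaim

\Head{Fact 2.} No set $N(v)$ contains a good clique of size $r$.

\Proof
Let $K$ be such a clique. By Fact~1 each point of $K$ has a free direction in
the clique $K\cup\{v\}$. The sum in Lemma~\ref{lem:pack} is then at least
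$2r+1$.
\qedclaim

\Head{Fact 3.} Let $v,w,v'$ be a path in $G(X)$. If $N(v)\cap N(w)\cap N(v')$
contains a good clique $K$ of size $r-1$, then $w$ lies in the box of $v$
and~$v'$.

\Proof
Each point of $K$ has a free direction in $L=K\cup\{v,w,v'\}$. Since
$2(r-1)+3>2r$, Lemma~\ref{lem:pack} yields a monotone triple in $L$. All pairs
in $L$ other than $vv'$ are edges, so the ends of this triple are $v$ and $v'$.

Suppose its middle point is some $u\in K$, say $v<_\tau u<_\tau v'$. By Fact~1
we have $\tau\ne\pm\sigma_u$. Let $p\ne u$ be a point of the clique
$K'=K\cup\{w\}$. If $u<_\tau p$, then $u$ obstructs the edge $vp$. If
$p<_\tau u$, then $u$ obstructs the edge $pv'$. Hence both $\pm\tau$ and
$\pm\sigma_u$ are free at $u$ in $K'$. The sum in Lemma~\ref{lem:pack} for $K'$
is thus at least $4+2(r-2)+1>2r$, which is impossible. So the middle point
is~$w$.
\qedclaim

Since $(r-1)(n/r+\eta)<n$, we can choose a good clique $\{u_1,\dots,u_r\}$
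greedily. Let
$$P_j=\bigcap_{l\ne j}N(u_l),\qquad j=1,\dots,r.$$
By~(\ref{eq:N}) we have $|P_j|\ge n/r-(r-1)\eta$. By Fact~2 the sets $P_j$ are
pairwise disjoint. Moreover $N(v)\cap P_j=\emptyset$ for $v\in P_j$, because a
point of this intersection and the $u_l$ with $l\ne j$ would form a good clique
of size $r$ in $N(v)$. For every $v\in X$
\begin{equation}\label{eq:out}
|\ol N(v)\setminus P_j|=|\ol N(v)|-|P_j|+|N(v)\cap P_j|
\le r\eta+|N(v)\cap P_j|.
\end{equation}
In particular, if $v\in P_j$ and $l\ne j$, then $N(v)$ misses at most $r\eta$
points of $P_l$. Choosing points one after the other we obtain:

\Head{Fact 4.} Let sets $Y_l\subseteq P_l$ with $|Y_l|>(r-1)r\eta$ be given for
some of the indices $l$. Then there is a good clique with one point in each of
them.
\medskip

By Facts~2 and~4, every $v\in X$ has an index $j$ with
$|N(v)\cap P_j|\le(r-1)r\eta$. Choose such an index and put $v$ into $X_j$. We
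do this so that $P_j\subseteq X_j$. By~(\ref{eq:out}), each $v\in X_j$
satisfies $|\ol N(v)\setminus P_j|\le r^2\eta$.

Let $v,w,v'$ be a path within $X_j$. For $l\ne j$
$$|P_l\cap N(v)\cap N(w)\cap N(v')|\ \ge\ 4r^2\eta-(r-1)\eta-3r^2\eta
\ >\ (r-1)r\eta.$$
By Facts~4 and~3 the point $w$ lies in the box of $v$ and $v'$. Hence each
point of $X_j$ has at most one neighbor in $X_j$ with smaller first coordinate
and at most one with larger first coordinate. So $X_j$ induces a disjoint union
of paths.

There are at most $n-r$ edges within the parts and at most $t_r(n)$ between
them. Equality in both bounds means that $G(X)\cong J_r(n)$.
\qed

\ProofOf{Theorem~\ref{thm:all}}
For a set $Y$ of $k\ge r$ points, define its \emph{surplus} as the number of
edges of $G(Y)$ minus $g_r(k)$. Let $X$ have $n\ge q^{d+2}$ points and
nonnegative surplus. Note that $n\ge4r^2n_1$.

As long as the current set has $k>n_1$ points and its box graph has a vertex of
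degree less than $(1-\frac1r-\varepsilon)k$, delete such a vertex.
By~(\ref{eq:step}) we have $g_r(k)-g_r(k-1)>(1-\frac1r)k$. So the deletion
raises the surplus by more than $\varepsilon k$.

If the process reached $n_1$ points, the surplus would exceed
$$\frac{\varepsilon}{2}\,(n^2-n_1^2)\ \ge\
\frac{16r^4-1}{12r^3}\cdot\frac{n_1^2}{2}\ >\ \binom{n_1}2,$$
which is impossible. The process therefore ends with a set to which
Proposition~\ref{prop:structure} applies, and this set has surplus at most~$0$.
It follows that no point was deleted and that $X$ has surplus~$0$. By the
proposition, $G(X)\cong J_r(n)$.
\qed

\end{document}
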